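\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\stag}{\textsf{Stagger}\xspace}
\newcommand{\rerun}{\textsf{Rerun}\xspace}
\newcommand{\opt}{\textsf{OPT}}

\title{Online Makespan Minimization: Beating LPT Without Restart}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jobs arrive over time and must be scheduled online on $m$ identical machines so as to minimize the makespan. The largest processing time first (LPT) rule is $1.5$-competitive (Chen and Vestjens, 1997). The only known improvement by a constant independent of $m$ is the ratio $1.5-\frac1{20000}$ of Huang, Kang, Tang, Wu and Zhang (2018), which relies on killing and restarting jobs. Without restart, the best known ratio for general $m$ is $1.5-\Omega(1/m^2)$ (Wang, Ying and Zhang, 2023).

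We show that restart is not needed. We give a deterministic algorithm that never interrupts a job and is $(1.5-\frac1{4000})$-competitive for every $m$. When restart is allowed, a simpler variant is $(1.5-\frac1{300})$-competitive. Both algorithms sometimes let a job overtake a larger one, after checking that the larger job has another machine to go to.
\end{abstract}

\section{Introduction}\label{sec:intro}

We consider online scheduling on $m$ identical machines. Job $j$ and its size $p_j>0$ become known at its release time $r_j$. The job has to run for $p_j$ consecutive time units on one machine, and it may be kept waiting before it starts. The goal is to minimize the makespan. In the model with \emph{restart}, the algorithm may also kill a running job, lose the work done on it, and run it again later. An algorithm is $c$-competitive if its makespan never exceeds $c$ times the offline optimum.

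Chen and Vestjens~\cite{CV97} proved that LPT, which gives every idle machine the largest waiting job, has competitive ratio exactly $1.5$ for $m\ge2$. Noga and Seiden~\cite{NS01} found the optimal ratio $(5-\sqrt5)/2$ for two machines without restart. Two improvements on LPT are known for general $m$. Huang et al.~\cite{HKTWZ18} obtained $1.5-\frac1{20000}$ using restart. Wang, Ying and Zhang~\cite{WYZ23} obtained $1.5-\Omega(1/m^2)$ without restart, a gain that vanishes as $m$ grows. To our knowledge, the following question has remained open:
\emph{without restart, can one beat $1.5$ by a constant that does not depend on $m$?}

We show that one can, and by a larger constant than was known with restart.

\paragraph{Our Dispatch Rule.}
Two instances show what has to be repaired in LPT. In the first, $m$ jobs of size $\frac12$ are followed immediately by a job of size $1$. The remedy is to kill some of the early jobs, or to stagger their starts.

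In the second, jobs of sizes $\frac{k}{2m}$, $k=1,\dots,m$, are followed immediately by jobs of sizes $1-\frac{k}{2m}$, $k=1,\dots,m$, and one more job of size $\frac12$. LPT fills every machine up to time $1$ and then still has a job of size $\frac12$ to run, while the optimum is about $1+\frac1{2m}$. This is the known weakness of LPT on machines that become available at different times~\cite{Lee91}. Our remedy is to start a job of size about $\frac12$, at time about $\frac13$, ahead of a job of size about $\frac23$.

To state the rule, we say that a released, unfinished job either \emph{occupies} a machine or is \emph{waiting}. A job receives a start time when it is \emph{assigned} to a machine. It is \emph{on hold} until that time and \emph{running} afterwards. A machine is \emph{free by time $z$} if it is unoccupied or its occupant is due to complete by $z$. Let $P$ be the largest size released so far. We are \emph{in the opening} while the current time $s$ satisfies $s<\kappa P$, where $\kappa$ is a parameter.

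Outside the opening, the following step is repeated as long as a machine is unoccupied and a job is waiting. Let $i$ be the largest waiting job, and let $x$ be the largest waiting job of size at most $1.6s$. The machine is given to $x$ if $x$ exists and both conditions below hold:
\begin{enumerate}
\item[(P1)] $1.6s<p_i\le 2s$ and $p_x\ge p_i/\sqrt2$;
\item[(P2)] if $j_1=i,j_2,\dots$ are the waiting jobs larger than $x$ in decreasing order, then for every $l$, at least $l$ other machines are free by time $2.1p_i-p_{j_l}$.
\end{enumerate}
We call this a \emph{promotion} of $x$. In all other cases the machine is given to $i$.

\paragraph{\stag.}
This algorithm uses the dispatch rule with $\kappa=0.006$, and has two more parameters, $\rho=0.18$ and $\eta=0.0011$. The \emph{neighbors} of a job are the released jobs, finished or not, that come immediately before and after it in order of size.
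\begin{enumerate}
\item[(S1)] No job is assigned in the opening.
\item[(S2)] A job $j$ assigned at a time $s\ge\rho p_j$ starts at once. If $s<\rho p_j$, its start time is the earliest time, not before $s$, at distance at least $\eta p_j$ from the start times of its neighbors. A missing or waiting neighbor imposes no constraint.
\item[(S3)] When a job $\ell$ arrives at time $s$, let $k$ be the smallest job on hold, if there is one. Suppose that $p_\ell\ge1.8p_k$, and that the waiting jobs of size at least $1.8p_k$, including $\ell$, outnumber the machines free by time $s+0.71p_k$. Then $k$ is \emph{cancelled}: it gives up its machine and waits again.
\end{enumerate}
A cancelled job has not started, so \stag never interrupts a job.

\paragraph{\rerun.}
This algorithm uses restart, with $\kappa=0.014$. In the opening it keeps the $m$ largest released unfinished jobs running (all of them, if there are fewer) and kills any other running job. Outside the opening it follows the dispatch rule, and assigned jobs start at once.

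\begin{theorem}\label{thm:stag}
For every $m$, \stag is $(1.5-\frac1{4000})$-competitive for online makespan minimization without restart.
\end{theorem}

\begin{theorem}\label{thm:rerun}
For every $m$, \rerun is $(1.5-\frac1{300})$-competitive for online makespan minimization with restart.
\end{theorem}

Both algorithms are deterministic and run in polynomial time. Each theorem strengthens the main theorem of~\cite{HKTWZ18}, and Theorem~\ref{thm:stag} improves the bound of~\cite{WYZ23} for every $m\ge4$. We do not determine the optimal ratios. The lower bounds of $1.3473$ without restart~\cite{CV97} and $\sqrt{1.5}$ with restart~\cite{HKTWZ18} are still far away. For $m\le3$ the earlier bounds remain better: $1.382$~\cite{NS01} and, with restart, $1.38$~\cite{HKTWZ18} for $m=2$, and $1.482$~\cite{WYZ23} for $m=3$.

\paragraph{Our Techniques.}
As in~\cite{CV97,HKTWZ18}, we examine a job that finishes too late and combine a bin-packing argument with an efficiency argument. The latter rests on the Leftover Lemma of Huang et al.~\cite{HKTWZ18}. We need a variant of that lemma, for which we give a short proof. The former uses a standard count of large items, as in~\cite{MT90}.

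Staggering start times is the idea behind the \textsf{SLEEPY} algorithm~\cite{NS01}. Wang et al.~\cite{WYZ23} extended it to $m$ machines, and introduced the idea of staggering less when a job starts late relative to its size. In their algorithm a starting job locks all other machines, so the lock must shrink with $m$. In ours a job is kept apart only from its two neighbors in size. Among jobs of similar size, at most about half can then have started very recently. This is all that the first instance requires, and it costs a small fraction of the total work that is independent of $m$.

The other new ingredient is promotion, which handles a late job of size close to $\frac12$. Condition (P2) is used in both directions. When it holds, the overtaken jobs still get machines in time. When it fails, it exhibits more large jobs than the optimal schedule can hold.

\paragraph{Other Work.}
A different model presents the jobs in a list, without release times, and requires each job to be assigned immediately. Its study goes back to Graham~\cite{Gra69}; see~\cite{XT26} for recent lower bounds. Restart has also been studied for the weighted makespan on a single machine~\cite{AJPSW25}. We use none of these results.

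\paragraph{Organization.}
Section~\ref{sec:prelim} fixes conventions and basic facts. Section~\ref{sec:leftover} bounds the work by which the algorithms can fall behind the optimum. Section~\ref{sec:main} proves the two theorems together.

\section{Preliminaries}\label{sec:prelim}

Ties in size are broken by a fixed rule, and ``larger'' and ``smaller'' refer to the resulting strict order. At any given time, completions and scheduled starts take effect first and are followed by dispatching. Arrivals are then handled one by one, each followed by dispatching. A \emph{moment} is a point in this sequence of steps. The state ``at time $u$'' is the state after all steps at that time. A job is \emph{evicted} if it is cancelled or killed, and $s_j$ denotes the start time of the run that completes job $j$.

Both algorithms are invariant under scaling, so we fix an optimal schedule $\opt$ and assume that its makespan is $1$. Then $r_j+p_j\le1$ for all $j$, and $\sum_jp_j\le m$. We put
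\[
(\epsilon,h)=\left(\tfrac1{4000},\,4\eta\right)\ \text{for \stag},\qquad
(\epsilon,h)=\left(\tfrac1{300},\,0\right)\ \text{for \rerun},
\]
and define
\[
\gamma=\tfrac12-\epsilon,\qquad p^*=\tfrac{\sqrt2}{3}=0.4714\ldots,\qquad
\omega=\tfrac34\kappa+h\left(1+\tfrac{2}{1.8}\right).
\]
Thus $\omega<0.0138$ for \stag and $\omega=0.0105$ for \rerun. In both cases $\gamma>0.4966$, $h\le0.0044$, and
\begin{equation}\label{eq:params}
2.1\sqrt2\,(1-\gamma)<1+\gamma,\qquad
\epsilon+\omega<\tfrac14-\tfrac{p^*}{2},\qquad
2\epsilon+\omega<0.01725 .
\end{equation}

\begin{fact}\label{fact:basic}
The following hold for both algorithms.
\begin{enumerate}
\item[(a)] An opening can begin only when a job larger than all earlier jobs arrives. From time $\kappa$ on there is no opening, and no job is killed.
\item[(b)] A job is evicted only upon the arrival of a larger job.
\item[(c)] An assignment that is not a promotion leaves no larger job waiting.
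\item[(d)] A job $j$ starts within time $hp_j$ of its assignment, unless it is cancelled. If it is put on hold, its start time is less than $(\rho+h)p_j<0.19p_j$. A promoted job is not put on hold.
\end{enumerate}
\end{fact}
\begin{proof}
Parts (a)--(c) follow from the rules and from $P\le1$. For (d), each neighbor forbids an open interval of length $2\eta p_j$. A job $x$ promoted at time $s$ has $s\ge p_x/1.6>\rho p_x$.
\end{proof}

\begin{lemma}[Reassignment]\label{lem:reassign}
A job $k$ cancelled at time $v$ is not assigned again until after time $v+0.71p_k$. In particular, no job is cancelled twice.
\end{lemma}
\begin{proof}
Let $z=v+0.71p_k$, and call a job big if its size is at least $1.8p_k$. Right after the cancellation, the waiting big jobs are at least as many as the machines free by $z$, and every job on hold has size at least $p_k$. We check that both statements remain true through time $z$.

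A machine used by a dispatch step is free by $z$, so a big job is waiting. The job assigned therefore has size at least $1.8p_k/\sqrt2>p_k$. It is not $k$, and it is due to complete after $z$. So the number of machines free by $z$ drops by one, and the number of waiting big jobs drops by at most one. A cancellation frees one machine, and the arriving job that causes it is big.

Since $0.71>\rho$, job $k$ starts at once when it is next assigned.
\end{proof}

\section{Bounding Leftover: Idle and Hold}\label{sec:leftover}

\begin{definition}
A time is \emph{quiet} if no job is waiting. For $t\ge\kappa$, let $H_t$ be the total time that jobs spend on hold during $[\kappa,t]$. Let $\Delta_t$ be the work that $\opt$ does before $t$ minus the work that the algorithm does before $t$, not counting killed runs.
\end{definition}

The next lemma adapts the Leftover Lemma of~\cite{HKTWZ18} to the opening and to holds.

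\begin{lemma}[Leftover]\label{lem:leftover}
For all $t\ge\kappa$, we have $\Delta_t\le m\kappa+\frac14m(t-\kappa)+H_t$.
\end{lemma}
\begin{proof}
The function $\Phi(t)=\Delta_t-H_t-m\kappa-\frac14m(t-\kappa)$ is continuous and piecewise linear, and $\Phi(\kappa)\le0$. Its slope is at most the number of unoccupied machines minus $\frac m4$. In particular, the slope is at most $-\frac m4$ at times that are not quiet.

Suppose that $\Phi$ takes a positive value, and let $t$ be its earliest maximizer. Then $\Phi$ increases just before $t$, so those times are quiet. Let $K$ be the set of jobs that occupy machines just before $t$. All other jobs released before $t$ have been completed.

For $s\in[\kappa,t)$, let $mg(s)$ be the number of jobs of $K$ released by time $s$. The function $g$ is nondecreasing, and $g<\frac34$ because $\Phi$ increases just before $t$. Let $Q$ and $B$ be the sets of quiet and non-quiet times in $[\kappa,t)$. At a time $s\in Q$, all released jobs of $K$ occupy machines. Hence, for every $s_0\in[\kappa,t]$,
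\[
0\le\frac{\Phi(t)-\Phi(s_0)}{m}\le\int_{s_0}^t\Big(\mathbf 1_Q(s)\,(1-g(s))-\frac14\Big)\,ds .
\]
The step function $g/(1-g)$ is nonnegative and nondecreasing, so it is a nonnegative combination of indicators of intervals $[s_0,t)$. Taking the same combination of these inequalities gives $\int_Q g\ge\int_\kappa^t\frac{g}{4(1-g)}$. Therefore
\[
\int_B g\le\int_\kappa^t\Big(g-\frac{g}{4(1-g)}\Big)\le\frac{t-\kappa}{4},
\]
where the last step follows from $4g(1-g)\le1$.

Only jobs of $K$ contribute positively to $\Delta_t$. The contribution of $j\in K$ is at most the time in $[r_j,t]$ that $j$ spends outside its final run. After time $\kappa$, this time is spent waiting or on hold. Thus $\Delta_t\le m\kappa+m\int_Bg+H_t$. This gives $\Phi(t)\le0$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:efficiency}
Let $\kappa\le t\le1$ and $F\ge t$, and let $q$ be the total length of the quiet times in $[t,F]$. Then
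\[
F\le 1+\frac t4+\Big(\omega-\frac{h}{1.8}\Big)+q .
\]
\end{corollary}
\begin{proof}
The work that the algorithm does after $t$ is at least $m(F-t-q)-(H_F-H_t)$ and at most $m(1-t)+\Delta_t$. By Lemma~\ref{lem:leftover}, $F\le1+\frac t4+\frac34\kappa+H_F/m+q$.

The final assignment of a job $j$ causes a hold of length at most $hp_j$. A hold cancelled by the arrival of $\ell$ has length at most $hp_\ell/1.8$, and each arrival cancels at most one job. Hence $H_F\le mh(1+\frac1{1.8})$.
\end{proof}

\section{Breaking $1.5$ on Identical Machines}\label{sec:main}

Suppose that one of the two algorithms completes some job $n$ after time $1+\gamma$. Write $p=p_n$ and $F=s_n$. Call a job \emph{major} if it is $n$ or larger than $n$, and let $r$ be the last release time of a major job. Then
\begin{equation}\label{eq:F}
F>1+\gamma-p,\qquad r\le1-p,\qquad F-r>\gamma .
\end{equation}
Since $F>0.19$, job $n$ receives its final assignment at time $F$. It cannot be evicted after the last major arrival, so it waits from then until $F$.

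Let $J$ be the set of the $m$ jobs running just before $F$, and let $J^+=J\cup\{n\}$. Every job of $J^+$ completes at or after $F$.

We exclude in turn the ranges $p>\gamma$, $p\le p^*$ and $p^*<p\le\gamma$.

\subsection{Structural Properties}

We first show that neither promotions nor holds let a small job block $n$.

\begin{lemma}[Jobs Running at Time $F$]\label{lem:blockers}
If $j\in J$ is smaller than $n$ and $p_j<1-\gamma$, then $s_j\le r$.
\end{lemma}
\begin{proof}
Consider the moment at which the last major job has arrived and (S3), or the opening rule of \rerun, has been applied. After this moment no major job joins the waiting jobs, and no new opening begins. Suppose that $s_j>r$. By Fact~\ref{fact:basic}(c), either $j$ is promoted later, or $j$ is on hold at this moment under its final assignment.

\emph{Case 1: $j$ is promoted later.}
Let $i$ be the largest waiting job at that promotion. By (P1) and~\eqref{eq:params},
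\[
2.1p_i\le2.1\sqrt2\,p_j<1+\gamma .
\]
Consider the last promotion of a non-major job before $n$ is assigned. Let $s$ be its time and $i'$ the largest waiting job, so that $p_{i'}\le p_i$. Put $z=2.1p_{i'}-p$. Then $s<z<F$.

If $n$ is the $l$-th largest waiting job, (P2) provides $l$ other machines that are free by $z$. None of them has a job on hold, because such a job would have size more than $s/0.19>2.1p_{i'}$. So each of them is unoccupied by time $z$, and each receives a major job as long as $n$ is waiting. Only $l$ major jobs are waiting, so $n$ is assigned by time $z$. This is a contradiction.

\emph{Case 2: $j$ is on hold.}
The algorithm is \stag, and
\[
F\le s_j+p_j<(1+\rho+h)p_j<0.5925 .
\]
Together with~\eqref{eq:F}, this gives $p_j>0.4$, $p>0.907>1.8p_j$ and $r<0.0928$. Put $z=r+0.71p_j$. Then $\kappa<z<0.448<\min\{p/2,F\}$. By (P1), there is no promotion up to time $z$ while a major job is waiting.

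We claim that from the assignment of $j$ through time $z$, the number of waiting major jobs is at most the number of machines that are unoccupied or are running a job that completes by $z$. This holds when $j$ is assigned, since no major job is then waiting. A dispatch step either assigns a major job or finds none waiting, so it preserves the claim. Starts, completions and non-major arrivals also preserve it.

A major job can arrive only while $j$ is on hold, at a time $s\le r$. The smallest job $k$ on hold then has $p_k\le p_j<p/1.8$, so every major job is counted in (S3). If $k$ is cancelled, both numbers grow by one. Otherwise the waiting major jobs are at most as many as the machines free by $s+0.71p_k\le z$. None of those machines has a job on hold, since such a job has size at least $p_k$. This proves the claim.

At time $z$ job $n$ is still waiting. So no machine is unoccupied, and every running job completes after $z$. This contradicts the claim.
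\end{proof}

A job of $J$ that starts by time $r$ has size at least $F-r>\gamma$, so we obtain the following.

\begin{corollary}\label{cor:sizes}
If $p\le\gamma$, every job of $J^+$ has size at least $p$. If $p>\gamma$, every job of $J^+$ has size more than $\gamma$.
\end{corollary}

\begin{definition}[Leading Jobs]
A job of $J^+$ is \emph{leading} if $\opt$ runs another job of $J^+$ later on the same machine.
\end{definition}

Since $|J^+|=m+1$, a leading job exists. By Corollary~\ref{cor:sizes}, every leading job $y$ satisfies
\begin{align}
&p\le p_y\ \text{ and }\ r_y+p_y+p\le1 &&\text{if }p\le\gamma,\label{eq:leadsmall}\\
&\gamma<p_y<1-\gamma\ \text{ and }\ r_y+p_y<1-\gamma,\ \text{ so }\ r_y<2\epsilon &&\text{if }p>\gamma.\label{eq:leadlarge}
\end{align}

The next definition and lemma are the form in which we use bin packing.

\begin{definition}[Tokens and Heavy Machines]
Let $\frac12<b\le\frac23$ be such that every job of $J^+$ has size more than $1-b$. A \emph{token} is a job of size at least $b$, or a job outside $J^+$ of size more than $1-b$. A machine is \emph{heavy} at a given moment if its occupant has size at least $b$, or has size more than $1-b$ and is due to complete before $F$.
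\end{definition}

\begin{lemma}[Bin-Packing Constraints]\label{lem:count}
For every such $b$, the following hold.
\begin{enumerate}
\item[(a)] There are at most $m-1$ tokens.
\item[(b)] Consider a moment after which no job is killed, and at which every job on hold has size at least $0.4$. The number of heavy machines plus the number of waiting jobs of size at least $b$ is at most $m-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Give a job one point if its size exceeds $1-b$, and a second point if its size is at least $b$. Each machine of $\opt$ holds at most two points. The first points of the jobs in $J^+$ use up $m+1$ of these $2m$ points, and every token has a further point.

(b) The waiting jobs of size at least $b$ are tokens. So is the occupant of a heavy machine, unless it is on hold and is later cancelled. In that case take instead the job whose arrival cancels it. This job has size at least $1.8\cdot0.4>b$ and has not yet arrived. Each arrival cancels at most one job, so all these tokens are distinct.
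\end{proof}

\begin{lemma}[Leading Jobs Are Not Evicted]\label{lem:noevict}
Let $p>\frac13$, and let $y$ be a leading job with $p_y>p^*$. Then $y$ is never evicted. Under \rerun, moreover, it is never left waiting in the opening.
\end{lemma}
\begin{proof}
Suppose otherwise. We show that $F\le0.78$ and $s_y>0.33$, using Lemma~\ref{lem:count}(b) with $b=\frac23$.

Under \stag, let $y$ be cancelled at time $v$. Then $p_y\le1/1.8$, so $v<(\rho+h)/1.8<0.103$. Right after the cancellation, all jobs on hold have size at least $p_y$. At that moment the waiting jobs of size at least $1.8p_y>\frac23$ are at least as many as the machines free by $v+0.71p_y$. The occupant of any other machine is on hold or has size more than $0.71p_y$, so its size exceeds $\frac13$. If its size is less than $\frac23$, it is due to complete by $v+\frac23(1+h)<0.78$. So if $F>0.78$, all these other machines are heavy, contradicting Lemma~\ref{lem:count}(b). Lemma~\ref{lem:reassign} gives $s_y>0.71p_y>0.33$.

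Under \rerun, job $y$ is left waiting in the opening, as happens in particular when it is killed. Then all $m$ machines run jobs larger than $y$, and this is still so at time $\kappa$. If $F>0.78$, all machines are heavy at time $\kappa$, again a contradiction. No machine becomes unoccupied before time $p_y$, so $s_y\ge p_y>0.33$.

Now $F\le0.78$ gives $p>0.71$. By~\eqref{eq:leadlarge}, $y$ is smaller than $n$ and $p_y<1-\gamma$. Lemma~\ref{lem:blockers} yields $s_y\le r<F-\gamma<0.29$, a contradiction.
\end{proof}

When $p\le\gamma$, a leading job $y$ starts late. Indeed, \eqref{eq:F} and~\eqref{eq:leadsmall} give
\begin{equation}\label{eq:late}
F-r_y>\gamma+p_y,\qquad\text{and so}\qquad s_y\ge F-p_y>r_y+\gamma .
\end{equation}
By Fact~\ref{fact:basic}(d), its final assignment takes place at time $s_y$.

\begin{lemma}[Jobs Ahead of a Leading Job]\label{lem:ahead}
Let $p\le\gamma$, and let $y$ be a leading job that is never evicted. Let $\frac13\le a\le0.4$ with $a<p_y/\sqrt2$, and put $u=r_y+(1+h)a$. Then $y$ waits throughout $[r_y,u]$, and at time $u$ every machine runs a job of size more than $a$.
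\end{lemma}
\begin{proof}
By~\eqref{eq:late}, $y$ is waiting, so all machines are occupied at time $u$. No job is on hold, since $u>0.19$. A job of size at most $a$ that was assigned before the arrival of $y$ has left its machine by time $u$. A job assigned later is larger than $y$ or is promoted, so its size is at least $p_y/\sqrt2>a$.
\end{proof}

\subsection{Upper Bounding $p_n$: Bin-Packing Argument}

This is the only range in which we need the opening and the separation of neighbors.

\begin{lemma}\label{lem:upper}
We have $p\le\gamma$.
\end{lemma}
\begin{proof}
Suppose that $p>\gamma$, and let $y$ be a leading job. It satisfies~\eqref{eq:leadlarge}, and Lemma~\ref{lem:noevict} applies to it.

\emph{Case 1: the algorithm is \rerun.}
Since $r_y<2\epsilon<\kappa\gamma$, job $y$ arrives in the opening. By Lemma~\ref{lem:noevict}, $s_y=r_y$. Hence $F\le r_y+p_y<1-\gamma$, so $p>2\gamma$ and $r<2\epsilon<\kappa p$. Time $r$ thus lies in the opening. By Lemma~\ref{lem:blockers}, $y$ is running at that time, while the larger job $n$ is waiting. This contradicts the opening rule.

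In the other two cases the algorithm is \stag, and we take $b=1-\gamma$.

\emph{Case 2: $F\le(1+\rho)\gamma$.}
Then $p>0.9$. Let $S$ be the set of jobs in $J^+$ of size less than $1-\gamma$. By Lemma~\ref{lem:blockers} and~\eqref{eq:F}, every $j\in S$ satisfies
\[
r-2\epsilon<F-p_j\le s_j\le r<\rho\gamma<\rho p_j .
\]
So the start times of the jobs in $S$ differ by less than $2\epsilon$, and each was chosen to avoid the start times of the neighbors. Since $\eta\gamma>2\epsilon$, no two jobs of $S$ were neighbors when the later of their two final assignments was made.

Hence, between any two jobs that are consecutive in $S$ in order of size, there lies another job. This job has size in $(\gamma,1-\gamma)$ and is not in $S$. So it is outside $J^+$ and is a token. This gives at least $|S|-1$ tokens. The $m+1-|S|$ jobs of $J^+\setminus S$ are also tokens, contradicting Lemma~\ref{lem:count}(a).

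\emph{Case 3: $F>(1+\rho)\gamma$.}
Put $u=0.085$, so that
\begin{equation}\label{eq:u}
u+(1+h)(1-\gamma)<0.5875<F .
\end{equation}
Job $y$ is never cancelled and completes at or after $F$. By~\eqref{eq:u} it is assigned after $u$, so it waits throughout $[r_y,u]$.

By (S1), a job assigned before the arrival of $y$ has size at most $r_y/\kappa<\frac1{12}$. It has left its machine by time $2\epsilon+\frac{1+h}{12}<u$. There is no promotion between the arrival of $y$ and time $u$, because $p_y>2u$. As $u>\kappa$, at time $u$ every machine is occupied by a job larger than $y$. By~\eqref{eq:u} all machines are heavy, contradicting Lemma~\ref{lem:count}(b).
\end{proof}

\subsection{Lower Bounding $p_n$: Efficiency Argument}

We first use Corollary~\ref{cor:efficiency} to show that, if $p\le p^*$, a leading job and $n$ together nearly fill a machine. A packing argument then rules this out.

\begin{lemma}\label{lem:efficiency}
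If $p\le p^*$, then $p>0.314$, and every leading job $y$ has $p+p_y>0.977$.
\end{lemma}
\begin{proof}
Job $n$ waits between times $1-p$ and $F$. Corollary~\ref{cor:efficiency} with $t=1-p$ gives
\[
1+\gamma<F+p\le\tfrac54+\tfrac34p+\omega .
\]
By~\eqref{eq:params}, $p>\frac23p^*>0.314$.

Suppose that $p+p_y\le0.977$, and take $t=1-p-p_y$. Then $t\ge\kappa$, and $t\ge r_y$ by~\eqref{eq:leadsmall}. Job $y$ waits between times $t$ and $s_y$, except possibly during one cancelled hold (Lemma~\ref{lem:reassign}). That hold has length at most $hp_y\le h/1.8$. Job $n$ waits between $r$ and $F$, and
\[
r-s_y\le(1-p)-(F-p_y)<p_y-\gamma .
\]
So the quiet times in $[t,F]$ have total length at most $h/1.8+\max\{p_y-\gamma,0\}$. Corollary~\ref{cor:efficiency} gives
\[
1+\gamma<1+p+\frac{1-p-p_y}{4}+\omega+\max\{p_y-\gamma,0\} .
\]
If $p_y\le\gamma$, the right side is at most $\frac54+\frac{p^*}2+\omega$, since $p\le p_y$. If $p_y>\gamma$, it equals
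\[
\tfrac34+\epsilon+\tfrac34(p+p_y)+\omega\le1.48275+\epsilon+\omega .
\]
Both bounds are less than $1+\gamma$ by~\eqref{eq:params}, a contradiction.
\end{proof}

\begin{lemma}\label{lem:lower}
We have $p>p^*$.
\end{lemma}
\begin{proof}
Suppose that $p\le p^*$, and let $y$ be a leading job.

\emph{Case 1: $p>\frac13$.}
Lemma~\ref{lem:efficiency} gives $p_y>0.5055$, so $y$ is never evicted by Lemma~\ref{lem:noevict}. Apply Lemma~\ref{lem:ahead} with $a=\frac13$. By~\eqref{eq:late}, a job running at time $u$ that does not complete before $F$ has size at least
\[
F-u>\gamma+p_y-0.3348>\tfrac23 .
\]
So all machines are heavy at time $u$ for $b=\frac23$, contradicting Lemma~\ref{lem:count}(b).

\emph{Case 2: $p\le\frac13$.}
Now every leading job has size more than $0.643$. Job $y$ is never evicted: a cancellation would need a job of size more than $1$, and a kill would need $m+1$ jobs of size more than $\frac12$. Apply Lemma~\ref{lem:ahead} with $a=0.4$. A job running at time $u$ has size more than $0.4$. If it belongs to $J^+$, its size is at least
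\[
F-u>\gamma+0.643-0.402>1-p .
\]

Give two points to each job of size more than $1-p$. Give one point to every other job that belongs to $J^+$ or has size more than $0.4$. The jobs of $J^+$ account for $m+1$ points, and each of the $m$ jobs running at time $u$ accounts for one more.

On the other hand, every job with a point has size at least $p$. In $\opt$, a job with two points therefore shares its machine with no other job that has a point. Suppose that three jobs with one point share a machine. One of them has size more than $0.4$, since otherwise all three are in $J^+$ and the first is leading. Their total size then exceeds $0.4+2\cdot0.314>1$. So there are at most $2m$ points, a contradiction.
\end{proof}

\subsection{Medium Last Job: Promotion Argument}

In the remaining range we find a moment at which (P1) held and yet no job was promoted. The failure of (P2) at that moment gives the contradiction.

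\begin{lemma}\label{lem:medium}
It is impossible that $p^*<p\le\gamma$.
\end{lemma}
\begin{proof}
Suppose that $p^*<p\le\gamma$. Then $F>1$. Let $y$ be a leading job, so that $p\le p_y\le1-p$ and $r_y\le1-2p<0.06$. By Lemma~\ref{lem:noevict}, $y$ is never evicted. Put $u=r_y+\frac{1+h}3$. We need three inequalities:
\begin{align}
2.6u&<F,\label{eq:m1}\\
1.6\left(F-\tfrac23\right)&>1-p,\label{eq:m2}\\
2.1(F-u)&>1+p_y/1.6 .\label{eq:m3}
\end{align}
For~\eqref{eq:m1}, we have $F-2.6u>1.4966-p-2.6(1.3348-2p)>4.2p-1.974>0$. For~\eqref{eq:m2}, the difference of the two sides exceeds $1.6\gamma-0.6p-\frac7{15}\ge\gamma-\frac7{15}>0$. For~\eqref{eq:m3}, inequality~\eqref{eq:late} gives $F-u>p_y+0.1618$, and $p_y>0.47$.

\emph{A moment at which (P2) fails.}
By Lemma~\ref{lem:ahead} with $a=\frac13$, at time $u$ every machine runs a job of size more than $\frac13$. By Lemma~\ref{lem:count}(b), some machine is not heavy for the threshold $\frac23$. So some job of size less than $\frac23$ starts by time $u$ and completes at or after $F$. Let $i$ be the smallest such job, and let $s=s_i$. Then
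\[
\tfrac13<F-\tfrac23<s\le u,\qquad p_i\ge F-s\ge F-u .
\]
Job $i$ is assigned at time $s$, when $y$ is waiting and no job is on hold. By~\eqref{eq:m1}, $p_i>1.6s$. So $i$ is not promoted, and it is the largest waiting job.

By~\eqref{eq:m2}, $p_y\le1-p<1.6s$. Hence the job $x$ of the dispatch rule exists, and
\[
p_x\ge p_y>p^*>p_i/\sqrt2 .
\]
Also $p_i<\frac23<2s$. So (P1) holds, and (P2) must fail for some index $l$. Let $b=p_{j_l}$ and $z=2.1p_i-b$. We have $1-p<1.6s<b\le p_i<\frac23$, so Lemma~\ref{lem:count} applies with this $b$. Just before $i$ is assigned, at least $l$ waiting jobs have size at least $b$, and at least $m-l$ machines are not free by time $z$.

\emph{These $m-l$ machines are heavy.}
Let $k$ be the job running on one of them, and suppose that $p_k\le1-b$. Then $p_k<p\le p_y$, and there are two possibilities. If $k$ was assigned before the arrival of $y$, it started by time $r_y+h<p_y/1.6$. Otherwise $k$ was promoted at some time $s'$ while $y$ was waiting. It was then the largest waiting job of size at most $1.6s'$, so $s'<p_y/1.6$. In both cases, by~\eqref{eq:m3}, job $k$ completes before
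\[
p_y/1.6+1-b<2.1(F-u)-b\le z .
\]
This contradicts the choice of the machine, so $p_k>1-b$.

If $k$ does not complete before $F$, then $p_k\ge p_i\ge b$ by the choice of $i$. So the machine is heavy. We have found $m-l$ heavy machines and $l$ waiting jobs of size at least $b$, contradicting Lemma~\ref{lem:count}(b).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:stag} and~\ref{thm:rerun}]
Lemmas~\ref{lem:upper}, \ref{lem:lower} and~\ref{lem:medium} exclude every value of $p$. Hence each algorithm completes all jobs by time $1+\gamma=1.5-\epsilon$, where $\epsilon=\frac1{4000}$ for \stag and $\epsilon=\frac1{300}$ for \rerun.
\end{proof}

\end{document}
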